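\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Reconciling G\"odel's axioms with a large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a method for trivializing many coherent families by a ccc
forcing which adds no unbounded reals.
We apply it to the four axioms from which G\"odel, in a manuscript of 1970,
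attempted to derive $2^{\aleph_0}=\aleph_2$, and show that they place no upper
bound on the continuum.
Specifically, if GCH holds and $\kappa$ is a cardinal of cofinality greater
than $\aleph_1$, then all four axioms hold in a cofinality preserving forcing
extension in which $2^{\aleph_0}=\kappa$.
This is so whether the real sequences in the axioms are compared by eventual
domination or by rate of growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gaps in maximal chains of real sequences and what their
absence says about the size of the continuum.
Write $r<^*r'$ if $r(k)<r'(k)$ for all but finitely many $k$.
A \emph{pantachy} is a maximal linearly ordered subset of $(\Rbb^\omega,<^*)$.
Pantachies figure in two classical approaches to the continuum problem:
\begin{itemize}
\item In \cite{Hausdorff}, Hausdorff asks whether there is a pantachy with no
$(\omega_1,\omega_1)$-gaps. Such a pantachy has $2^{\aleph_1}$ elements, so its
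existence refutes CH;
\item In \cite{Godel}, G\"odel proposes four axioms about scales and pantachies
and gives an argument that they imply $2^{\aleph_0}=\aleph_2$.
\end{itemize}
G\"odel's axioms are as follows, where a \emph{scale} is a sequence of functions
which is increasing and cofinal under eventual domination.
\begin{enumerate}[label=(G\arabic*)]
\item For each $n<\omega$ there is a scale of length $\omega_{n+1}$ in
${}^{\omega_n}\omega_n$, and hence a family of $\aleph_{n+1}$ functions which is
cofinal in ${}^{\omega_n}\omega_n$ under everywhere domination.
\item The members of this scale and this family have only $\aleph_n$ proper
initial segments in total.
\item There is a pantachy with no strictly increasing or strictly decreasing
sequence of length $\omega_2$.
\item This pantachy has no $(\omega_1,\omega_1)$-gaps.
\end{enumerate}
G\"odel refers to the last of these as Hausdorff's continuity axiom, and we
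have given it its customary reading; see \cite{Solovay, BLT} for discussions of
the manuscript.

G\"odel's argument was soon found to be incorrect.
The early work on it dealt mostly with the first two axioms; see
\cite{Ellentuck, Solovay}.
These two alone do not bound the continuum, since they remain true when random
reals are added to a model of GCH.
Brendle, Larson, and Todorcevic \cite{BLT} later studied the rectangular,
perfect set, and covering principles on which the argument turns.
To our knowledge, it has remained open whether G\"odel's conclusion was
nevertheless correct:

\begin{question}\label{godel-question}
Do \textup{(G1)--(G4)} imply $2^{\aleph_0}=\aleph_2$?
Do they imply any upper bound on $2^{\aleph_0}$?
\end{question}

There are models with a large continuum for parts of the list.
Laver \cite{Laver} forces a saturated linear order of cardinality
$2^{\aleph_0}>\aleph_1$ into $(\omega^\omega,<^*)$, and Kibedi \cite{Kibedi}
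obtains saturated pantachies with $\neg\mathrm{CH}$, also together with Martin's
Axiom.
These orders have no $(\omega_1,\omega_1)$-gaps, but saturation puts copies of
$\omega_2$ in them.
We answer both parts of Question \ref{godel-question} negatively:

\begin{thm}\label{main-thm}
Assume GCH and let $\kappa$ be a cardinal with $\cof(\kappa)>\aleph_1$.
There is a cofinality preserving forcing extension in which
$2^{\aleph_0}=\kappa$ and \textup{(G1)--(G4)} hold.
\end{thm}

For instance, the axioms are consistent with $2^{\aleph_0}=\aleph_3$ and with
$2^{\aleph_0}=\aleph_{\omega_2}$.
The restriction on $\kappa$ is necessary, as the axioms imply
$2^{\aleph_0}=2^{\aleph_1}$.

Our starting point is the linear iteration of Bannister and Moore
\cite[\S\S4--5]{BM}, which belongs to the same line of work as \cite{Laver}.
They associate to a coherent family $\Phi$ a poset $\Tbb_\Phi$ which trivializes
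it, an analog of Kunen's poset for splitting a gap
(see \cite[\S4]{Baumgartner}).
This poset can collapse $\aleph_1$, but they show that it stays ccc when each
member of $\Phi$ is obtained from a generic trivialization of the earlier
members.
We apply this idea to all the would-be gaps of a pantachy.
The obstacle is that (G1) requires $\mathfrak d=\aleph_1$.
A long finite support iteration destroys this, while a countable support
iteration does not take the continuum past $\aleph_2$.

In section \ref{guide-section}, we define \emph{guides}.
A guide prescribes in advance, for all coherent families at once, how to
trivialize their countable initial segments.
Section \ref{prep-section} describes a $\sigma$-closed forcing which adds a guide,
the scale needed for (G1) and (G2) at $\omega_1$, and a generic collection of
countably supported conditions.
In section \ref{iteration-section}, we iterate the posets $\Tbb_\Phi$ using only
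these conditions and prove the following:

\begin{thm}\label{forcing-thm}
Assume CH and let $\kappa=2^{\aleph_1}$.
There are a $\sigma$-closed $\aleph_2$-cc poset $\Abb$ and an $\Abb$-name
$\dot\Pbb$ for a ccc $\omega^\omega$-bounding poset, both of size at most
$\kappa$, such that $\Abb*\dot\Pbb$ forces that there is a guide for which every
guided family is trivial.
\end{thm}

Section \ref{pantachy-section} constructs a pantachy from such a guide.
The construction also covers the other usual ways of comparing real sequences,
so Theorem \ref{main-thm} does not depend on which of them is used in (G3) and
(G4).
Section \ref{final-section} completes the proof of Theorem \ref{main-thm}.

Several other ingredients have antecedents.
The fusion in section \ref{iteration-section} is modeled on that for Grigorieff
forcing \cite{Grigorieff}.
Bounding forcings are used by Judah and Shelah \cite{JS} and by Chodounsk\'y
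\cite{Chodounsky} to obtain Q-sets and strong Q-sequences with
$\mathfrak d=\aleph_1$.
Using fusion to seal antichains goes back to Jensen \cite{Jensen}.
Goldstern, Kellner, Shelah, and Wohofsky \cite{GKSW} use a $\sigma$-closed
preparation to choose a ccc iteration whose limits lie between those of finite
and countable support, and large Suslin algebras made of countable functions
which cohere modulo finite appear in \cite{Eskew}.

\section{Guiding coherent families}\label{guide-section}

Until the end of section \ref{iteration-section}, the ground model $V$ satisfies
CH and $\kappa=2^{\aleph_1}$.
Fix a scale $\langle f_\xi\mid\xi<\omega_1\rangle$ in $(\omega^\omega,<^*)$ with
$f_\xi(n)>n$ for all $\xi$ and $n$.
Fix also a $\subseteq^*$-decreasing sequence
$\langle B_\zeta\mid\zeta<\omega_1\rangle$ of infinite subsets of $\omega$ such
that
\[
B_\zeta\cap(n,f_\zeta(n)]=\emptyset\quad\text{for all }n\in B_\zeta.
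\]
We keep these same sequences when passing to forcing extensions.

Let $\Xcal$ be the set of partial functions from $\omega$ to $2$, topologized as
$3^\omega$.
The relations $\subseteq^*$ and $=^*$ on $\Xcal$ refer to graphs.
For $u,v\in\Xcal$, set
\[
u\rhd v=u\cup\bigl(v\res(\omega\setminus\dom(u))\bigr).
\]
This operation is associative and is monotone in $v$.
If $\langle u_n\mid n<\omega\rangle$ is $\subseteq$-increasing and
$B\subseteq\omega$ is infinite, set
\[
u_B=\bigcup_{n\in B}u_n\res[n,\omega).
\]
The following facts are immediate and will be used without comment:
\begin{itemize}
\item $u_m\subseteq^*u_B$ for all $m$;
\item consequently, if $B'\subseteq^*B$ then $u_{B'}\subseteq^*u_B$;
\item if $n\in B_\zeta$, then $u_{B_\zeta}$ and $u_n$ have the same restriction
to $[n,f_\zeta(n)]$.
\end{itemize}

\begin{defn}
A \emph{coherent family} of length $\eta\leq\omega_1$ is a
$\subseteq^*$-increasing sequence $\Phi=\langle\varphi_\xi\mid\xi<\eta\rangle$ in
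$\Xcal$ with $\varphi_0=\emptyset$.
It is \emph{trivial} if there is an $x\in2^\omega$ with
$\varphi_\xi\subseteq^*x$ for all $\xi<\eta$.
\end{defn}

In this setting, $\Tbb_\Phi$ is the set of those $u\in\Xcal$ which are almost
equal to some $\varphi_\xi$, ordered by reverse inclusion.
We need to describe conditions in $\Tbb_\Phi$ before $\Phi$ is known.

\begin{defn}
An \emph{operator} of \emph{rank} $\xi<\omega_1$ is a Borel function
$\pi\colon\Xcal^{\xi+1}\to\Xcal$, coded in $V$, such that
$\pi(\Phi)=^*\varphi_\xi$ for every coherent $\Phi$ of length $\xi+1$.
For longer $\Phi$, we write $\pi(\Phi)$ for $\pi(\Phi\res(\xi+1))$.
We write $\pi\sqsubseteq\rho$ if $\pi(\Phi)\subseteq\rho(\Phi)$ for every
coherent $\Phi$ on which both are defined.
\end{defn}

Being an operator and the relation $\sqsubseteq$ are $\Pi^1_1$ properties of
codes, so they persist to forcing extensions.
By CH, there are $\aleph_1$ operators.
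The map $e_\xi(\Phi)=\varphi_\xi$ is an operator of rank $\xi$.
We regard each finite $t\in\Xcal$, including $\emptyset$, as a constant operator
of rank $0$.
If $\pi$ and $\rho$ are operators, then $\pi\rhd\rho$, defined pointwise, is an
operator whose rank is the larger of their ranks, and
$\pi\sqsubseteq\pi\rhd\rho$.

\begin{defn}\label{guide-def}
A \emph{ladder} at a limit ordinal $\delta<\omega_1$ is a
$\sqsubseteq$-increasing sequence $\langle\pi_n\mid n<\omega\rangle$ of operators
such that
\begin{itemize}
\item the ranks of the $\pi_n$ are nonzero, less than $\delta$, and cofinal in
$\delta$;
\item $[0,f_\delta(n)]\subseteq\dom(\pi_n(\Phi))$ for all $n$ and all coherent
$\Phi$ of length $\delta$.
\end{itemize}
We write $\pi_B(\Phi)$ for $u_B$, where $u_n=\pi_n(\Phi)$.
A \emph{guide} assigns a ladder $\langle\pi^\delta_n\mid n<\omega\rangle$ to each
limit $\delta<\omega_1$.
A coherent family $\Phi$ of length $\omega_1$ is \emph{guided} if for every limit
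$\delta<\omega_1$ there is a $\zeta<\omega_1$ such that
\[
\pi^\delta_{B_\zeta}(\Phi)\subseteq^*\varphi_\delta.
\]
\end{defn}

Ladders exist at every $\delta$, as one sees by combining the $e_\xi$ with finite
functions.
If $\zeta$ satisfies the last display, then so does every larger countable
ordinal.
The next lemma is needed only for bookkeeping.

\begin{lem}\label{reserve-lem}
In $V$ there are $\kappa$ coherent families which are guided with respect to
every guide.
\end{lem}
\begin{proof}
Consider those $\Phi$ such that $\varphi_\xi$ is total and eventually $0$ for all
$\xi>0$.
For any ladder at $\delta$, the function $\pi_0(\Phi)$ has cofinite domain and is
eventually $0$, and $\pi_B(\Phi)$ is compatible with it.
Hence $\pi_B(\Phi)\subseteq^*\varphi_\delta$ for every infinite $B$.
\end{proof}

\section{A preparatory forcing}\label{prep-section}

For $\alpha\leq\omega_2$, let $D_\alpha=\alpha\times\kappa$.
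The \emph{level} of $(\beta,i)$ is $\beta$.
A \emph{program} is a function $g$ from $D_{\omega_2}$ to the operators whose
\emph{support} $\{d\mid g(d)\neq\emptyset\}$ is countable.
We write $g\sqsubseteq^*g'$ if $g(d)\sqsubseteq g'(d)$ for all but finitely many
$d$.
The program $g\res\beta$ agrees with $g$ on $D_\beta$ and is $\emptyset$
elsewhere.

\begin{defn}\label{prep-def}
The preorder $\Abb_\alpha$ is defined by recursion on $\alpha\leq\omega_2$.
A condition is a triple $a=(c_a,g_a,h_a)$ in which
\begin{itemize}
\item $c_a$ assigns a ladder to each limit ordinal below some countable ordinal;
\item $g_a$ is a program with support contained in $D_\alpha$;
\item $h_a$ is a function on a countable subset of $\alpha$ with values
$h_a(\beta)=(s^a_\beta,N^a_\beta)$, where $s^a_\beta\in{}^{<\omega_1}\omega_1$
and $N^a_\beta$ is a countable set of nice $\Abb_\beta$-names for elements of
${}^{\omega_1}\omega_1$.
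\end{itemize}
Let $a\res\beta=(c_a,g_a\res\beta,h_a\res\beta)$.
We declare $a\leq b$ when
\begin{enumerate}[label=(\roman*)]
\item $c_a\supseteq c_b$ and $g_b\sqsubseteq^*g_a$;
\item\label{hechler-clause} each $\beta\in\dom(h_b)$ is in $\dom(h_a)$, with
$s^a_\beta\supseteq s^b_\beta$ and $N^a_\beta\supseteq N^b_\beta$, and
\[
a\res\beta\Vdash s^a_\beta(\xi)>\dot f(\xi)
\]
for all $\dot f\in N^b_\beta$ and
$\xi\in\dom(s^a_\beta)\setminus\dom(s^b_\beta)$.
\end{enumerate}
\end{defn}

The third coordinate is the usual iteration of Hechler forcing at $\omega_1$
(see \cite{CS}).
Note that changing finitely many values of $g_a$ produces a condition equivalent
to $a$.

\begin{lem}\label{prep-lem}
Let $\beta\leq\alpha\leq\omega_2$.
\begin{enumerate}
\item\label{glue} If $a\in\Abb_\alpha$, $b\in\Abb_\beta$, and
$b\leq a\res\beta$, then $a$ and $b$ have a greatest lower bound $a\wedge b$.
In particular, $\Abb_\beta$ is a complete suborder of $\Abb_\alpha$.
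\item\label{closed} $\Abb_\alpha$ is $\sigma$-closed.
Moreover, suppose $\langle a_n\mid n<\omega\rangle$ is decreasing and
$(c,g,\emptyset)\in\Abb_\alpha$ satisfies $c\supseteq c_{a_n}$ and
$g_{a_n}\sqsubseteq^*g$ for all $n$.
Then there is a lower bound $(c,g,h)$ with $\dom(h)=\bigcup_n\dom(h_{a_n})$.
\item\label{cc} $\Abb_\alpha$ is $\aleph_2$-cc and has size at most $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{glue}), adjoin to $b$ the parts of $g_a$ and $h_a$ at levels
$\geq\beta$.

For the second assertion of (\ref{closed}), define $h$ by taking the unions of
the $s^{a_n}_\gamma$ and of the $N^{a_n}_\gamma$.
Induction on $\gamma$ shows that $(c,g,h)\res\gamma\leq a_n\res\gamma$ for all
$n$.
It remains to see that a suitable $g$ exists.
Choose finite sets $F_0\subseteq F_1\subseteq\cdots$ whose union contains the
supports of the $g_{a_n}$ and such that $g_{a_n}(d)\sqsubseteq g_{a_{n+1}}(d)$ for
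$d\notin F_n$.
Let $g(d)=g_{a_n}(d)$ for the least $n$ with $d\in F_n$, and $g(d)=\emptyset$ if
there is none.
Then $g_{a_m}(d)\sqsubseteq g(d)$ whenever $d\notin F_m$.

For (\ref{cc}), CH and the $\Delta$-system lemma show that among any $\aleph_2$
conditions there are two, $a$ and $b$, such that $c_a=c_b$, the programs agree on
the intersection of their supports, and $s^a_\gamma=s^b_\gamma$ whenever both are
defined.
Merging the programs and the sets of names gives a common extension.
The bound on the size follows by induction on $\alpha$, using
$\kappa^{\aleph_1}=\kappa$ to count nice names.
\end{proof}

If $K\subseteq\Abb_\alpha$ is generic, we write $K_\beta=K\cap\Abb_\beta$.
The union of the $c_a$ for $a\in K$ is a guide which belongs to $V[K_0]$.
In the next section, ``guided'' refers to this guide.

\begin{lem}\label{scale-lem}
If $K\subseteq\Abb_{\omega_2}$ is generic, then every subset of $V$ of size at
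most $\aleph_1$ in $V[K]$ lies in some $V[K_\beta]$ with $\beta<\omega_2$.
In $V[K]$ there is a scale of length $\omega_2$ in ${}^{\omega_1}\omega_1$ whose
members have all their proper initial segments in $V$.
\end{lem}
\begin{proof}
The first statement holds because
$\Abb_{\omega_2}=\bigcup_{\beta<\omega_2}\Abb_\beta$ is $\aleph_2$-cc.
Let $H_\beta$ be the union of the $s^a_\beta$ for $a\in K$.
Since $\Abb_\beta$ is $\sigma$-closed, we can decide countably many values of the
names in $N^a_\beta$ and then lengthen $s^a_\beta$.
Thus $H_\beta\in V[K_{\beta+1}]$ is total, and by genericity it eventually
dominates every element of ${}^{\omega_1}\omega_1\cap V[K_\beta]$.
So $\langle H_\beta\mid\beta<\omega_2\rangle$ is as required.
\end{proof}

\section{A bounding iteration}\label{iteration-section}

This section contains the proof of Theorem \ref{forcing-thm}.
The iteration has $\omega_2$ levels, each of which trivializes $\kappa$ families
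side by side.

\begin{defn}\label{iteration-def}
By recursion on $\alpha\leq\omega_2$, we define \emph{lists} of length $\alpha$
and the $\Abb_\alpha$-name $\dot\Pbb_\alpha$ associated to a list.
A list is a sequence $\langle\dot\Phi_d\mid d\in D_\alpha\rangle$ such that for
each $\beta<\alpha$,
\begin{itemize}
\item its restriction to $D_\beta$ is a list;
\item if $d$ has level $\beta$, then $\dot\Phi_d$ is an
$\Abb_\beta*\dot\Pbb_\beta$-name for a guided family
$\langle\varphi_{d,\xi}\mid\xi<\omega_1^V\rangle$, and it is forced to differ
from $\dot\Phi_{d'}$ for every other $d'\in D_{\beta+1}$.
\end{itemize}
Given a generic $K\subseteq\Abb_\alpha$, the conditions of $\Pbb_\alpha$ are the
programs $p$ supported in $D_\alpha$ such that $p\sqsubseteq^*g_a$ for some
$a\in K$.
We declare $p\leq q$ when for each $\beta<\alpha$ and each $d$ of level $\beta$,
\[
p\res\beta\Vdash_{\Pbb_\beta}q(d)(\dot\Phi_d)\subseteq p(d)(\dot\Phi_d).
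\]
\end{defn}

The statement being forced is absolute, so it makes no difference whether the
forcing relation is computed in $V[K_\beta]$ or in $V[K]$.
The set $\Pbb_\alpha$ is $\sqsubseteq^*$-directed and closed under finite
changes.
We denote its trivial condition by $\mathbf 1$.
If $p\in\Pbb_\alpha$ and $r\leq p\res\beta$ in $\Pbb_\beta$, then the program
which agrees with $r$ on $D_\beta$ and with $p$ elsewhere is a condition, by
directedness, and it extends both $p$ and $r$.
Hence $\Pbb_\beta$ is a complete suborder of $\Pbb_\alpha$.
Moreover, if $d$ has level $\beta$, any absolute statement about $\dot\Phi_d$
which is forced by $p$ is forced by $p\res\beta$.

Fix a list of length $\alpha$.
If $G\subseteq\Pbb_\alpha$ is generic over $V[K]$, let $G_\beta=G\cap\Pbb_\beta$
and
\[
x_d=\bigcup_{p\in G}p(d)(\Phi_d).
\]
If $d\in D_\beta$, then $x_d$ depends only on $G_\beta$.

\begin{lem}\label{generic-lem}
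The following hold in $V[K][G]$.
\begin{enumerate}
\item\label{trivializes} For each $d\in D_\alpha$, $x_d$ is an element of
$2^\omega$ which trivializes $\Phi_d$.
\item\label{almost-all} If $q\in\Pbb_\alpha$, then $q(d)(\Phi_d)\subseteq^*x_d$
for all $d\in D_\alpha$, and $q(d)(\Phi_d)\subseteq x_d$ for all but finitely
many $d$.
\item\label{recognize} If $q\in\Pbb_\alpha$ and $q(d)(\Phi_d)\subseteq x_d$ for
all $d\in D_\alpha$, then $q\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $G$ is a filter, $x_d$ is a function.
Any condition $p$ can be extended by replacing $p(d)$ with
$p(d)\rhd e_\xi\rhd t$, for any $\xi$ and any finite $t$.
This gives (\ref{trivializes}) and hence the first half of (\ref{almost-all}).

Given $p,q\in\Pbb_\alpha$, choose $g\in\Pbb_\alpha$ and a finite $F$ such that
$p(d),q(d)\sqsubseteq g(d)$ for $d\notin F$.
Let $r(d)=p(d)\rhd q(d)$ for $d\in F$ and $r(d)=g(d)$ otherwise.
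Then $r\leq p$, and $r$ forces $q(d)(\Phi_d)\subseteq x_d$ for all $d\notin F$.
This proves (\ref{almost-all}).
Suppose in addition that $p$ forces the hypothesis of (\ref{recognize}).
For $d\in F$ of level $\beta$, the condition $p\res\beta$ then forces that
$p(d)(\Phi_d)$ and $q(d)(\Phi_d)$ are compatible, so $r\leq q$.
The same applies to every extension of $p$, so $p$ forces $q\in G$.
\end{proof}

We next prepare a fusion argument.
Finitely many coordinates of the program will be frozen, and whatever is demanded
of them will be recorded in a single operator, which later becomes part of the
guide.
For finite $F\subseteq D_\alpha$, write $a'\leq_Fa$ if
\begin{itemize}
\item $a'\leq a$;
\item $g_a(d)\sqsubseteq g_{a'}(d)$ for all $d$;
\item $g_a(d)=g_{a'}(d)$ for all $d\in F$.
\end{itemize}
For an operator $\pi$ and $n<\omega$, let $\Theta(a,\pi,F,n)$ be the conjunction
of the following statements in the forcing language of
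$\Abb_\alpha*\dot\Pbb_\alpha$:
\begin{itemize}
\item $g_a(d)(\Phi_d)\subseteq x_d$ for all $d\in D_\alpha\setminus F$;
\item $(g_a(d)\rhd\pi)(\Phi_d)\res[n,\omega)\subseteq x_d$ for all $d\in F$.
\end{itemize}
If $a'\leq_Fa$ and $\pi\sqsubseteq\pi'$, then $\Theta(a',\pi',F,n)$ implies
$\Theta(a,\pi,F,n)$.

\begin{lem}\label{step-lem}
Let $a,\pi,F,n$ be as above and let $\dot\tau$ be an
$\Abb_\alpha*\dot\Pbb_\alpha$-name for an element of $V$.
There are $a'\leq_Fa$, an operator $\pi'\sqsupseteq\pi$ of rank at least that of
$\pi$, and a finite set $W$ such that
\[
(a',\mathbf 1)\Vdash\Theta(a',\pi',F,n)\rightarrow\dot\tau\in W.
\]
\end{lem}
\begin{proof}
Fix $\langle t_d\mid d\in F\rangle$ with each $t_d\colon n\to2$.
It is enough to find $a'$ and $\pi'$ as in the statement and a $w\in V$ such that
$(a',\mathbf 1)$ forces
\begin{equation}\label{one-case}
\bigl(\Theta(a',\pi',F,n)\wedge\forall d\in F\,(t_d\subseteq x_d)\bigr)
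\rightarrow\dot\tau=w.
\end{equation}
Indeed, we can then treat the finitely many choices of
$\langle t_d\mid d\in F\rangle$ in succession, using the monotonicity of
$\Theta$.

Let $p(d)=t_d\rhd g_a(d)\rhd\pi$ for $d\in F$ and $p(d)=g_a(d)$ otherwise, so
that $a$ forces $p\in\dot\Pbb_\alpha$.
Since the families $\dot\Phi_d$ are forced to be distinct, there are
$(b,q)\leq(a,p)$, $w\in V$, $\xi<\omega_1$, and pairwise disjoint clopen sets
$U_d\subseteq\Xcal^{\xi+1}$ for $d\in F$ such that $(b,q)$ forces
\[
\dot\tau=w\quad\text{and}\quad
\forall d\in F\,\bigl(\dot\Phi_d\res(\xi+1)\in U_d\bigr).
\]
Strengthening $b$, we may assume that $q$ is a specific program and that
$q\sqsubseteq^*g_b$.
We may also assume that $\xi$ is at least the rank of $\pi$ and of each $q(d)$
with $d\in F$.
Define an operator $\pi'\sqsupseteq\pi$ of rank $\xi$ by
\[
\pi'(\Phi)=
\begin{cases}
(\pi\rhd q(d)\rhd e_\xi)(\Phi)&\text{if $d\in F$ and }\Phi\in U_d,\\
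(\pi\rhd e_\xi)(\Phi)&\text{if }\Phi\notin\bigcup_{d\in F}U_d.
\end{cases}
\]
Let $a'=(c_b,g,h_b)$, where
\[
g(d)=
\begin{cases}
g_a(d)&\text{if }d\in F,\\
g_b(d)&\text{if $d\notin F$ and }g_a(d),q(d)\sqsubseteq g_b(d),\\
g_a(d)\rhd q(d)&\text{otherwise.}
\end{cases}
\]
The second case applies to all but finitely many $d$.
So $a'$ is equivalent to $b$, and $a'\leq_Fa$.

Let $K*G$ be generic with $a'\in K$, and assume the hypothesis of
(\ref{one-case}).
We show by induction on the level $\beta$ of $d$ that $v=q(d)(\Phi_d)$ is
contained in $x_d$.
The induction hypothesis and Lemma \ref{generic-lem}(\ref{recognize}), applied to
$\Pbb_\beta$, give $q\res\beta\in G_\beta$.
As $q\leq p$, it follows that $p(d)(\Phi_d)\subseteq v$.

If $d\notin F$, then $p(d)=g_a(d)$, so in either of the last two cases in the
definition of $g$ we have $v\subseteq g(d)(\Phi_d)\subseteq x_d$.
If $d\in F$, then $v\res n=t_d\subseteq x_d$, and $v$ extends
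$(g_a(d)\rhd\pi)(\Phi_d)$ on $[n,\omega)$.
Also $\Phi_d\res(\xi+1)\in U_d$, because $q\res\beta$ forces this.
Hence
\[
(g(d)\rhd\pi')(\Phi_d)=(g_a(d)\rhd\pi)(\Phi_d)\rhd v\rhd\varphi_{d,\xi}
\]
extends $v$ on $[n,\omega)$, and so $v\subseteq x_d$.

By Lemma \ref{generic-lem}(\ref{recognize}) again, $q\in G$.
Thus $\dot\tau$ is interpreted as $w$.
\end{proof}

\begin{lem}\label{fusion-lem}
Let $a\in\Abb_\alpha$ and let $\langle\dot\tau_n\mid n<\omega\rangle$ be
$\Abb_\alpha*\dot\Pbb_\alpha$-names for elements of $V$.
There are $b\leq a$, an infinite $B\subseteq\omega$, and finite sets
$\langle W_n\mid n<\omega\rangle$ such that
\[
(b,\mathbf 1)\Vdash\dot\tau_n\in W_n\text{ for all but finitely many }n\in B.
\]
Consequently, $\Abb_\alpha$ forces that $\dot\Pbb_\alpha$ is ccc and
$\omega^\omega$-bounding.
\end{lem}
\begin{proof}
We begin with the last sentence.
Given an $\Abb_\alpha$-name for a maximal antichain of $\dot\Pbb_\alpha$, let
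every $\dot\tau_n$ name its unique element in $G$.
Then $b$ forces that the antichain is contained in the countable set
$\bigcup_nW_n$.
Given a name $\dot f$ for an element of $\omega^\omega$, let $\dot\tau_n$ name
$\dot f\res n$; we may assume $W_n$ is a nonempty subset of ${}^n\omega$.
Then $(b,\mathbf 1)$ forces that $\dot f$ is eventually bounded by the function
sending $i$ to $\max\{w(i)\mid w\in W_n\}$, where $n$ is the least element of $B$
above $i$.
As $a$ is arbitrary, this suffices.

We prove the first assertion by induction on $\alpha$.
We may therefore assume that $\Abb_\beta$ forces $\dot\Pbb_\beta$ to be ccc for
each $\beta<\alpha$.
Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$
containing all the objects mentioned so far.
Set $\delta=M\cap\omega_1$, $S=M\cap\alpha$, and $Z=M\cap D_\alpha$.
Choose nonzero ordinals $\xi_n$ increasing to $\delta$ and finite sets
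$F_0\subseteq F_1\subseteq\cdots$ with union $Z$.
For $d\in Z$, let $n(d)$ be the least $n$ with $d\in F_n$.

Starting from $a_0=a$ and $\pi_{-1}=\emptyset$, choose $a_{n+1},\pi_n,W_n\in M$
such that
\begin{itemize}
\item $a_{n+1}\leq_{F_n}a_n$, and $c_{a_{n+1}}$ is defined at all limit ordinals
$\leq\xi_n$;
\item $\pi_n\sqsupseteq\pi_{n-1}\rhd e_{\xi_n}\rhd t$, where $t$ is the zero
function on $[0,f_\delta(n)]$, and $\pi_n$ has rank at least $\xi_n$;
\item $W_n$ is finite and
\begin{equation}\label{fusion-step}
(a_{n+1},\mathbf 1)\Vdash\Theta(a_{n+1},\pi_n,F_n,n)\rightarrow\dot\tau_n\in W_n.
\end{equation}
\end{itemize}
This is possible by applying Lemma \ref{step-lem} inside $M$; note that $t\in M$
since it is finite.
The sequence $\langle\pi_n\mid n<\omega\rangle$ is a ladder at $\delta$.
Each $g_{a_n}$ is supported in $Z$, and for $d\in Z$ the sequence $g_{a_n}(d)$ is
$\sqsubseteq$-increasing and is constant for $n\geq n(d)$.
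Let $g^*$ be the program given by the eventual values.
By Lemma \ref{prep-lem}(\ref{closed}), the $a_n$ have a lower bound $a^*$ such
that
\[
c_{a^*}(\delta)=\langle\pi_n\mid n<\omega\rangle,\qquad g_{a^*}=g^*,\qquad
\dom(h_{a^*})\subseteq S.
\]

For $\eta<\omega_1$, define an operator $\rho_\eta$ of rank $\delta$ by
\[
\rho_\eta(\Phi)=
\begin{cases}
\pi_{B_\eta}(\Phi)\rhd\varphi_\delta&\text{if }
\pi_{B_\eta}(\Phi)\subseteq^*\varphi_\delta,\\
\varphi_\delta&\text{otherwise.}
\end{cases}
\]
Let $d\in Z$ have level $\beta$.
Say that a condition $b$ \emph{approves $\eta$ at $d$} if
$(b\res\beta,\mathbf 1)$ forces
$\pi_{B_\eta}(\dot\Phi_d)\subseteq^*\dot\varphi_{d,\delta}$.
This is preserved by strengthening $b\res\beta$ and by increasing $\eta$.
Say that $(b,\zeta)$ \emph{secures} $d$ if there is an $\eta$ such that
\[
b\text{ approves $\eta$ at $d$},\qquad
B_\zeta\setminus n(d)\subseteq B_\eta,\qquad
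g^*(d)\rhd\rho_\eta\sqsubseteq g_b(d).
\]
If $b'\leq b$ and $\zeta'\geq\zeta$, then $(b',\zeta')$ secures all but finitely
many of the $d$ secured by $(b,\zeta)$.
This is because $g_b\sqsubseteq^*g_{b'}$, $B_{\zeta'}\subseteq^*B_\zeta$, and
$d\mapsto n(d)$ is finite-to-one.

\begin{claim}
There are $b\leq a^*$ and $\zeta<\omega_1$ such that $(b,\zeta)$ secures every
$d\in Z$.
\end{claim}
\begin{proof}
By recursion on $\beta\in S\cup\{\alpha\}$, we construct a decreasing sequence of
conditions $b_\beta\in\Abb_\beta$ and ordinals $\zeta_\beta<\omega_1$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{rec-below} $b_\beta\leq a^*\res\beta$;
\item\label{rec-secure} $(b_\beta,\zeta_\beta)$ secures all but finitely many
$d\in Z\cap D_\beta$, and all of them if $\beta=\alpha$;
\item\label{rec-approve} $b_\beta$ approves $\zeta_\beta$ at every $d\in Z$ of
level $\beta$.
\end{enumerate}
Suppose this has been done below $\beta$.
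The conditions $(a^*\res\beta)\wedge b_\gamma$ for $\gamma\in S\cap\beta$ form a
countable decreasing sequence.
So there is a $b\in\Abb_\beta$ below $a^*\res\beta$ and all these $b_\gamma$.
Let $\zeta<\omega_1$ bound the corresponding $\zeta_\gamma$.
The level of each element of $Z$ is in $S$, so by \ref{rec-approve}, $b$ approves
$\zeta$ at every $d\in Z\cap D_\beta$.

Let $Y$ be the set of $d\in Z\cap D_\beta$ not secured by $(b,\zeta)$.
Obtain $b'$ from $b$ by resetting
\[
g_{b'}(d)=g^*(d)\rhd\rho_\zeta\quad\text{for }d\in Y.
\]
The set $Y$ may be infinite, but by \ref{rec-secure}, $Y\cap D_\gamma$ is finite
for each $\gamma\in S\cap\beta$.
For these $\gamma$, the conditions $b'\res\gamma$ and $b\res\gamma$ are therefore
equivalent.
It follows that $b'$ extends each $b_\gamma$, and that $b'$ and $b$ approve the
same ordinals at each $d\in Z\cap D_\beta$.
Thus $(b',\zeta)$ secures every such $d$.
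We also have $b'\leq a^*\res\beta$.
Indeed, the new values of the program extend those of $g^*$, and clause
\ref{hechler-clause} of Definition \ref{prep-def} involves only the restrictions
$b'\res\gamma$ for $\gamma\in\dom(h_{a^*})\cap\beta\subseteq S\cap\beta$.

If $\beta=\alpha$, let $(b_\beta,\zeta_\beta)=(b',\zeta)$.
Otherwise, $b'$ forces that $\dot\Pbb_\beta$ is ccc and that
$\langle\pi_n\mid n<\omega\rangle$ is the ladder of the guide at $\delta$.
For each of the countably many $d\in Z$ of level $\beta$, the least witness at
$\delta$ that $\dot\Phi_d$ is guided then has only countably many possible values
in $V[K_\beta]$.
Choose $b_\beta\leq b'$ in $\Abb_\beta$ and $\zeta_\beta\geq\zeta$ such that
$b_\beta$ forces $\zeta_\beta$ to bound all of these values.
Then \ref{rec-below}--\ref{rec-approve} hold.
\end{proof}

Fix $b$ and $\zeta$ as in the claim, let $B=B_\zeta$, and let $K*G$ be generic
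with $b\in K$.
Write $v_d=g_b(d)(\Phi_d)$.
Since $g_b\in\Pbb_\alpha$, Lemma \ref{generic-lem}(\ref{almost-all}) provides an
$m$ such that $v_d\subseteq x_d$ for all $d\in Z\setminus F_m$ and
$v_d\res[m,\omega)\subseteq x_d$ for all $d\in Z$.
By (\ref{fusion-step}), it suffices to verify $\Theta(a_{n+1},\pi_n,F_n,n)$ for
each $n\in B\setminus m$.
There are three cases.
\begin{itemize}
\item If $d\notin Z$, then $g_{a_{n+1}}(d)=\emptyset$.
\item If $d\in Z\setminus F_n$, then
$g_{a_{n+1}}(d)(\Phi_d)\subseteq g^*(d)(\Phi_d)\subseteq v_d\subseteq x_d$.
\item If $d\in F_n$, then $g_{a_{n+1}}(d)=g^*(d)$.
Let $\eta$ witness that $d$ is secured.
Since $n\geq n(d)$, we have $n\in B_\eta$, and since $b$ approves $\eta$ at $d$,
\[
\pi_n(\Phi_d)\res[n,\omega)\subseteq\pi_{B_\eta}(\Phi_d)\subseteq\rho_\eta(\Phi_d).
\]
Therefore
$(g^*(d)\rhd\pi_n)(\Phi_d)\res[n,\omega)\subseteq v_d\res[n,\omega)\subseteq x_d$.
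\qedhere
\end{itemize}
\end{proof}

Only the bookkeeping remains.

\begin{proof}[Proof of Theorem \ref{forcing-thm}]
Split the families of Lemma \ref{reserve-lem} into disjoint sets
$\langle R_\beta\mid\beta<\omega_2\rangle$, each of size $\kappa$.
We construct a list of length $\omega_2$ by recursion.
Suppose it is defined on $D_\beta$.
By Lemmas \ref{prep-lem} and \ref{fusion-lem}, $V[K_\beta][G_\beta]$ has the same
cardinals as $V$ and satisfies $2^{\aleph_1}=\kappa$.
In this model, consider the guided families which have not yet been listed and do
not belong to any $R_\gamma$ with $\gamma>\beta$.
They include the members of $R_\beta$, so there are exactly $\kappa$ of them.
Let $\langle\dot\Phi_{(\beta,i)}\mid i<\kappa\rangle$ name an enumeration of them
without repetition.

Let $\Abb=\Abb_{\omega_2}$ and $\dot\Pbb=\dot\Pbb_{\omega_2}$.
There are only $\kappa$ programs, so the same two lemmas give the stated
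properties of these posets.
Let $\Phi\in V[K][G]$ be guided.
Since $\Pbb$ is ccc, $\Phi$ is coded by a nice name which involves at most
$\aleph_1$ programs.
By Lemma \ref{scale-lem}, for some $\beta<\omega_2$ this is a $\Pbb_\beta$-name in
$V[K_\beta]$.
Being guided is absolute, so $\Phi$ is listed either at a level $\leq\beta$ or at
the level $\gamma$ for which $\Phi\in R_\gamma$.
It is then trivial by Lemma \ref{generic-lem}(\ref{trivializes}).
\end{proof}

\section{Pantachies from guided families}\label{pantachy-section}

We consider two strict orders on $\Rbb^\omega$ besides $<^*$.
Write $r\lneq^*r'$ if $r\leq^*r'$ and $r\neq^*r'$, and write $r\ll r'$ if
$r'(k)-r(k)\to\infty$.
Exponentiation turns $\ll$ into the rate of growth order on positive sequences.
Our aim in this section is the next theorem.

\begin{thm}\label{pantachy-thm}
Suppose that $\langle f_\xi\mid\xi<\omega_1\rangle$ is a scale and that there is
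a guide for which every guided family is trivial.
Then $2^{\aleph_0}=2^{\aleph_1}$.
Moreover, for each of the orders $<^*$, $\lneq^*$, and $\ll$, there is a maximal
chain in $\Rbb^\omega$ which is cofinal and coinitial and has neither
$(\omega_1,\omega_1)$-gaps nor strictly monotone sequences of length $\omega_2$.
\end{thm}

Assume the hypotheses for the rest of the section.
We first work in $\mathscr P(\omega)/\Fin$, writing $<$ for its strict order and
not distinguishing a set from its class.
For $u\in\Xcal$, let
\[
u^-=u^{-1}\{1\},\qquad u^+=\omega\setminus u^{-1}\{0\}.
\]
Then $u^-\subseteq u^+$, and $u\subseteq^*v$ if and only if $u^-\subseteq^*v^-$
and $v^+\subseteq^*u^+$.
A coherent family is thus a nested sequence of intervals, and it is trivial
exactly when these intervals have a common point.

A \emph{cut} of a chain is a partition $(P,P')$ into nonempty sets with $P<P'$.
The \emph{character} of $P$ is its cofinality and that of $P'$ is its
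coinitiality; character $1$ counts as countable.

\begin{defn}\label{tight-def}
A cut of a chain in $\mathscr P(\omega)/\Fin$ is \emph{tight} if its sides can be
named $Q$ and $Q'$, in one order or the other, so that
\begin{itemize}
\item $Q$ has countable character and $Q'$ has character $\omega_1$;
\item there are sets $a_n\in Q$ such that for each $f\in\omega^\omega$, some
$y\in Q'$ agrees with $a_n$ on $[n,f(n)]$ for infinitely many $n$.
\end{itemize}
\end{defn}

A \emph{cell} is a pair $(A,A')$ of nonempty countable chains with $A<A'$.
A set $y$ is \emph{inside} the cell if $A<y<A'$.
A \emph{presentation} of the cell is a $\subseteq$-increasing sequence
$\langle u_n\mid n<\omega\rangle$ in $\Xcal$ such that
\begin{itemize}
\item the $u_n^-$ form a cofinal subset of $A$ and the $u_n^+$ form a coinitial
subset of $A'$;
\item $u_B^-$ and $u_B^+$ are inside the cell for every infinite $B$.
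\end{itemize}
The second requirement follows from the first if $A$ has no maximum and $A'$ has
no minimum.

\begin{lem}\label{cell-lem}
Every cell has a presentation.
For any presentation, the set
$E=\{u^-_{B_\zeta},u^+_{B_\zeta}\mid\zeta<\omega_1\}$ has the following
properties.
\begin{enumerate}
\item\label{approach} For each $f\in\omega^\omega$ there is a $\zeta$ such that
for infinitely many $n$, the sets $u^-_{B_\zeta}$ and $u^+_{B_\zeta}$ agree on
$[n,f(n)]$ with $u^-_n$ and $u^+_n$, respectively.
\item\label{shape} $E$ is a chain of cofinality and coinitiality $\omega_1$ in
which every closed interval is countable.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $v_0\subseteq^*v_1\subseteq^*\cdots$ such that the $v_n^-$ form a cofinal
subset of $A$ and the $v_n^+$ form a coinitial subset of $A'$.
Each $v_n$ has coinfinite domain.
Starting from $u_{-1}=\emptyset$, let
\[
u_n=(u_{n-1}\rhd v_n)\cup\{(j_n,1),(j'_n,0)\},
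\]
where $j_n,j'_n\geq n$ are distinct and outside the domain of $u_{n-1}\rhd v_n$.
Then $u_n=^*v_n$.
If $n\in B$ and $n>m$, then $j_n\in u_B^-\setminus u_m^-$ and
$j'_n\in u_m^+\setminus u_B^+$.
So this is a presentation.

For (\ref{approach}), take $\zeta$ with $f\leq^*f_\zeta$ and consider large
$n\in B_\zeta$.
For (\ref{shape}), note that as $\zeta$ grows, $u^-_{B_\zeta}$ decreases and
$u^+_{B_\zeta}$ increases.
It is enough to see that neither sequence is eventually constant.
If $y=u^-_{B_\eta}$, then $y>A$, so we may choose $f(n)\geq n$ in
$y\setminus u_n^-$.
Then (\ref{approach}) gives a $\zeta$ with $y\not\subseteq^*u^-_{B_\zeta}$.
The other sequence is treated symmetrically.
\end{proof}

\begin{lem}\label{tree-lem}
For every cell $(A,A')$ there is a chain $C$ inside it, of size at least
$2^{\aleph_1}$, such that every cut $(P,P')$ of $A\cup C\cup A'$ with
$A\subseteq P$ and $A'\subseteq P'$ is tight.
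\end{lem}
\begin{proof}
We build a tree of height $\omega_1$.
Each node $s$ carries a cell $(A_s,A'_s)$ and a presentation of it, and $E_s$
denotes the chain given by Lemma \ref{cell-lem}.
Anything inside the cell of a node will be inside the cells of its predecessors.
Presentations are chosen arbitrarily except at limit levels.
\begin{itemize}
\item The cell of the root is $(A,A')$.
\item A node $s$ with presentation $\langle u_n\mid n<\omega\rangle$ has one
immediate successor $t$ for each cut $(R,R')$ of $E_s$.
Choose $\zeta$ with $u^-_{B_\zeta}\in R$ and $u^+_{B_\zeta}\in R'$, and set
$\psi_t=u_{B_\zeta}$.
Let $A_t$ and $A'_t$ be the parts of $R$ and $R'$ in the interval
$[\psi_t^-,\psi_t^+]$.
These are countable by Lemma \ref{cell-lem}.
\item If $\delta<\omega_1$ is a limit, each branch
$\langle s_\xi\mid\xi<\delta\rangle$ has one node on top of it.
Let $\varphi_0=\emptyset$ and $\varphi_\xi=\psi_{s_{\xi+1}}$ for $0<\xi<\delta$.
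For $0<\xi<\eta<\delta$, the sets $\varphi_\eta^\pm$ are inside the cell of
$s_{\xi+1}$, so $\varphi_\xi^-<\varphi_\eta^-$ and
$\varphi_\eta^+<\varphi_\xi^+$.
Thus $\Phi=\langle\varphi_\xi\mid\xi<\delta\rangle$ is coherent.
Give the new node the cell
\[
\bigl(\{\varphi_\xi^-\mid0<\xi<\delta\},\{\varphi_\xi^+\mid0<\xi<\delta\}\bigr)
\]
and the presentation $\langle\pi^\delta_n(\Phi)\mid n<\omega\rangle$ supplied by
the guide.
\end{itemize}
A branch $z$ of length $\omega_1$ determines a coherent family $\Phi$ in the same
way.
At each limit $\delta$ we have $\varphi_\delta=\pi^\delta_{B_\zeta}(\Phi)$ for
some $\zeta$, so $\Phi$ is guided and hence trivial.
We may therefore choose a set $y_z$ which is inside the cell of every node of
$z$.
Let $C$ consist of the sets $y_z$ and the members of the chains $E_s$.

Everything contributed to $C$ at or above an immediate successor of $s$ lies in
the corresponding cut of $E_s$.
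Since branches split only at successor levels, it follows that $C$ is a chain and
that the $2^{\aleph_1}$ sets $y_z$ are distinct.
It also follows that the members of $C$ inside the cell of $s$ are exactly those
contributed by nodes $t\geq s$ and by branches through $s$.
In particular, $E_s$ is cofinal and coinitial among them, and $y_z$ is the only
member of $C$ inside all the cells along $z$.

Let $(P,P')$ be as in the statement.
Say that it \emph{passes through} $s$ if $A_s\subseteq P$ and $A'_s\subseteq P'$.
It passes through the root.
If it passes through $s$ and both of its sides meet $E_s$, then it passes through
an immediate successor of $s$.
If it passes through all predecessors of a limit node, then it passes through
that node.
This leaves two possibilities.

Suppose first that the cut passes through a node $s$ such that $E_s$ lies on one
side of it, say $E_s\subseteq P'$.
Then $A_s$ is cofinal in $P$ and $E_s$ is coinitial in $P'$.
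By Lemma \ref{cell-lem}, the cut is tight, as witnessed by $a_n=u_n^-$.

Suppose instead that the cut passes through every node of a branch $z$ of length
$\omega_1$, and say $y_z\in P$.
Then $y_z=\max P$ and the sets $\varphi_\xi^+$ for $\xi>0$ are coinitial in $P'$.
Given $f$, choose a limit $\delta$ with $f\leq^*f_\delta$.
By Definition \ref{guide-def}, $\dom(\varphi_\delta)$ contains $[n,f(n)]$ for
infinitely many $n$.
The sets $\varphi_\delta^+$ and $y_z$ agree at all but finitely many points of
$\dom(\varphi_\delta)$.
So the cut is tight, as witnessed by $a_n=y_z$.

The cases $E_s\subseteq P$ and $y_z\in P'$ are symmetric.
\end{proof}

We now stack such chains along the scale and transfer the result to
$\Rbb^\omega$.

\begin{proof}[Proof of Theorem \ref{pantachy-thm}]
Lemma \ref{tree-lem} gives $2^{\aleph_0}=2^{\aleph_1}$.
For $\lambda<\omega_1$, let
\[
\Omega_\lambda=\{(j,i)\in\omega\times\omega\mid i<f_\lambda(j)\}.
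\]
Identify $\Omega_\lambda$ with $\omega$ by its lexicographic enumeration, and let
$C_\lambda$ be the chain which Lemma \ref{tree-lem} provides for the cell
\[
\bigl(\{\emptyset\}\cup\{\Omega_\xi\cap\Omega_\lambda\mid\xi<\lambda\},
\{\Omega_\lambda\}\bigr).
\]
Then $\emptyset$, the $\Omega_\lambda$, and the members of the $C_\lambda$ form a
chain $C$ in $\mathscr P(\omega\times\omega)/\Fin$ in which the $\Omega_\lambda$
are cofinal.
For $y\subseteq\omega\times\omega$, let $y_j$ denote its $j$th column.

Given a cut of $C$, let $\lambda$ be least such that $\Omega_\lambda$ is on its
upper side.
The cut is then determined by a tight cut from the application of Lemma
\ref{tree-lem} to $\Omega_\lambda$, and has the same characters.
The columns of $\Omega_\lambda$ are finite and nonempty, so columns
$n,\dots,l$ are contained in an interval of the form $[n,l']$ in its enumeration.
We conclude that the sides of the cut can be named $Q$ and $Q'$ so that
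\begin{itemize}
\item[$(*)$] there are subsets $a_n\in Q$ of $\Omega_\lambda$ such that for each
$f\in\omega^\omega$, some subset $y\in Q'$ of $\Omega_\lambda$ agrees with $a_n$
on columns $n,\dots,f(n)$ for infinitely many $n$.
\end{itemize}

For $y\subseteq\omega\times\omega$ with finite columns, define
$\mu(y),\nu(y)\in\Rbb^\omega$ by
\[
\mu(y)(k)=|y_k|+\sum_{j>k}\sum_{i\in y_j}2^{-j-i},\qquad
\nu(y)(k)=\sum_{j\leq k}|y_j|.
\]
A finite change to $y$ changes $\mu(y)$ in finitely many places and $\nu(y)$ by a
bounded amount.
If $y<y'$, then $\mu(y)<^*\mu(y')$ and $\nu(y)\ll\nu(y')$.
Choose one representative for each element of $C$, with $\emptyset$ representing
its own class, and let
\[
L_\mu=\{\pm\mu(y)\mid y\in C\},\qquad L_\nu=\{\pm\nu(y)\mid y\in C\}.
\]
Then $L_\mu$ is a $<^*$-chain and $L_\nu$ is a $\ll$-chain.
Both are cofinal and coinitial in $\Rbb^\omega$, because
$\mu(\Omega_\lambda),\nu(\Omega_\lambda)\geq f_\lambda$.
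Each of their cuts has one side of countable character and one of character
$\omega_1$, so they have no $(\omega_1,\omega_1)$-gaps.
Since they have cofinality and coinitiality $\omega_1$, a strictly monotone
$\omega_2$-sequence would be bounded and would give a cut with a side of
character $\omega_2$.
So there are no such sequences.

It remains to show that $L_\mu$ is maximal for $\lneq^*$, and hence for $<^*$,
and that $L_\nu$ is maximal for $\ll$.
Suppose $r$ is strictly comparable with every member of the chain in question.
Replacing $r$ by $-r$ if necessary, we may assume that $r$ is above $0$.
Then $r$ determines a cut of $C$.
Let $\lambda$, $Q$, $Q'$, and $\langle a_n\mid n<\omega\rangle$ be as in $(*)$.
We assume that $Q$ is the lower side; otherwise the inequalities below are
reversed and the error terms subtracted.
\begin{itemize}
\item For $L_\mu$, we have $\mu(a_n)\lneq^*r$.
Choose $k_n\geq n$ and then $f(n)\geq k_n$ such that
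\[
\mu(a_n)(k_n)+2^{1-f(n)}<r(k_n).
\]
If $y$ agrees with $a_n$ on columns $n,\dots,f(n)$, then $\mu(y)(k_n)<r(k_n)$.
\item For $L_\nu$, we have $\nu(a_n)\ll r$.
Choose $k_n=f(n)\geq n$ such that
\[
\nu(a_n)(k_n)+\sum_{j<n}f_\lambda(j)<r(k_n).
\]
If $y\subseteq\Omega_\lambda$ agrees with $a_n$ on columns $n,\dots,f(n)$, then
$\nu(y)(k_n)<r(k_n)$.
\end{itemize}
In either case, $(*)$ gives a $y$ on the upper side of the cut whose image is
less than $r$ at infinitely many coordinates.
This is a contradiction.
\end{proof}

\section{The four axioms simultaneously}\label{final-section}

We can now assemble the model for Theorem \ref{main-thm}.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $V_0$ be the given model of GCH and let $V$ be its extension by
$\operatorname{Fn}(\kappa,2,\omega_1)$.
This forcing is $\sigma$-closed and $\aleph_2$-cc.
Since $\cof(\kappa)>\aleph_1$, the model $V$ satisfies CH and
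$2^{\aleph_1}=\kappa$.
Let $V'=V[K][G]$ be the extension of $V$ by the poset $\Abb*\dot\Pbb$ constructed
for Theorem \ref{forcing-thm}.
Then $V'$ is an $\aleph_2$-cc extension of $V_0$ with the same $\omega_1$, so all
cofinalities are preserved.
Counting nice names shows that $2^{\aleph_1}=\kappa$ in $V'$.

As $\Abb$ adds no reals and $\Pbb$ is $\omega^\omega$-bounding,
$\langle f_\xi\mid\xi<\omega_1\rangle$ is still a scale in $V'$.
By Theorem \ref{pantachy-thm}, $V'$ satisfies (G3), (G4), and
$2^{\aleph_0}=\kappa$.

For (G1) and (G2), we find for each $n$ a scale of length $\omega_{n+1}$ in
${}^{\omega_n}\omega_n$ whose members have all their proper initial segments in
$V_0$.
\begin{itemize}
\item For $n=0$, use $\langle f_\xi\mid\xi<\omega_1\rangle$.
\item For $n=1$, use the scale of Lemma \ref{scale-lem}.
It is cofinal in $V'$ because $\Pbb$ is ccc, and countable sequences of ordinals
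in $V$ belong to $V_0$.
\item For $n\geq2$, use a scale of length $\omega_{n+1}$ from $V_0$, which exists
by GCH.
By the $\aleph_2$-cc, every function from $\omega_n$ to $\omega_n$ in $V'$ is
everywhere dominated by one in $V_0$.
\end{itemize}
In each case, the functions $\xi\mapsto\max(f(\xi),\gamma)$, for $f$ in the scale
and $\gamma<\omega_n$, form a family of size $\aleph_{n+1}$ which is cofinal under
everywhere domination.
All proper initial segments of these functions belong to
$({}^{<\omega_n}\omega_n)^{V_0}$, which has size $\aleph_n$.
\end{proof}

\end{document}
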